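\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy
\title{Spectral synthesis for complete dissipative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete compact dissipative operator with trace class imaginary part has a
complete adjoint (Liv\v{s}ic) and admits spectral synthesis (Markus). We show
that both statements fail for general compact dissipative operators, and we find
the exact range of their validity. All complete compact dissipative operators
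with given eigenvalues $\mu_n$ admit spectral synthesis if and only if
$\sum\ima\mu_n<\infty$. There are counterexamples among rank one perturbations
of normal operators, with singular numbers $O(1/n)$ and with imaginary part in
any prescribed ideal which is not contained in the trace class. Finally, every
compact dissipative operator with trivial kernel is a part of a complete one.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Spectral synthesis for compact operators}
Let $A$ be a compact operator in a separable complex Hilbert space $H$. Denote
by $\E(A)$ the closed linear span of the root vectors of $A$ corresponding to
nonzero eigenvalues. We call $A$ {\it complete} if $\E(A)=H$. A complete
operator {\it admits spectral synthesis} if its restriction $A|_M$ to every
closed invariant subspace $M$ is complete. The space $M\ominus\E(A|_M)$ is the
{\it defect} of $M$. At the opposite extreme from complete operators are the
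{\it Volterra} operators, that is, compact operators with spectrum $\{0\}$.

Complete compact normal operators admit spectral synthesis (Wermer \cite{wer}).
In general, completeness passes neither to restrictions nor to the adjoint. This
was discovered by Hamburger \cite{hamb}; see also \cite{dfp, markus}. Nikolski
\cite{nik} proved that every Volterra operator is a restriction of a complete
compact operator.

Baranov, Belov and Borichev \cite{bbb} showed that synthesis can fail for rank
one perturbations of compact selfadjoint operators. They deduced this from their
solution of the synthesis problem for exponential systems on an interval, where
the defect has dimension at most one. This line of research was continued in
\cite{bbb1, by} and, for perturbations of normal operators, in \cite{bar}. A
survey is given in \cite{bbby}.

\subsection{Dissipative operators}
An operator $A$ is {\it dissipative} if $\ima A=(A-A^*)/2i\ge0$. For such
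operators there is a classical positive theory. Let $A$ be compact and
dissipative, with trivial kernel. We write $\mu_n(A)$ for its eigenvalues,
always counted with algebraic multiplicity, and $s_n(A)$ for its singular
numbers.

Suppose first that $\ima A$ belongs to the trace class $\mathfrak S_1$. By a
theorem of Liv\v{s}ic (\cite{liv}, \cite[Chapter V, Theorem 2.1]{gk}), $A$ is
complete if and only if
\begin{equation}\label{livsic}
\sum_n\ima\mu_n(A)=\tr\ima A .
\end{equation}
Hence $A$ and $A^*$ are complete simultaneously. Moreover, in this class
completeness implies spectral synthesis (Markus \cite{markus}). For boundary
value problems, results of this kind were obtained by Lunyov and Malamud
\cite{lm}.

A second sufficient condition comes from the Keldysh--Lidskii theorem in the form
given in \cite[Chapter V, Theorem 6.1]{gk}. If $0<\alpha\le1$, the values
$(Ax,x)$ lie in an angle of opening $\pi\alpha$ with vertex at the origin, and
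$s_n(A)=o(n^{-\alpha})$, then $A$ is complete. These assumptions are inherited by
restrictions, so they imply synthesis as well.

These results leave open the basic questions for the whole class.

\smallskip
{\it Does every complete compact dissipative operator admit spectral synthesis?
Is its adjoint always complete?}
\smallskip

We have found no answer to either question in the literature. The perturbations
of selfadjoint operators from \cite{bbb, by} cannot help, since their imaginary
parts have finite rank. We answer both questions in the negative and describe
all spectra for which a counterexample exists.

\begin{theorem}\label{main1}
Let $\mu_n\ne0$, $\ima\mu_n\ge0$, $\mu_n\to0$, and let $\mathcal D$ be the class
of all complete compact dissipative operators whose sequence of eigenvalues is
$\{\mu_n\}$. The following statements are equivalent\textup:
\begin{enumerate}
\item[(i)] $\sum_n\ima\mu_n<\infty$\textup;
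\item[(ii)] every $A\in\mathcal D$ has a complete adjoint\textup;
\item[(iii)] every $A\in\mathcal D$ admits spectral synthesis\textup;
\item[(iv)] every $A\in\mathcal D$ with a complete adjoint admits spectral
synthesis.
\end{enumerate}
\end{theorem}

That (i) implies the other statements is the result of Liv\v{s}ic and Markus. The
converse implications are new.

For eigenvalues on the imaginary axis the counterexamples can be written down
explicitly. The simplest one acts in $L^2(0,1)\oplus\ell^2$ by the formula
$$
(f,u)\mapsto\Big(i\int_0^xf(t)\,dt+\frac i2\sum_{n\ge1}\frac{u_n}{n^{3/2}},\
\Big\{\frac{iu_n}{n}\Big\}_{n\ge1}\Big).
$$
This operator is dissipative and complete, while its restriction to $L^2(0,1)$ is
a Volterra operator. Examples of this type lie on the border of both classical
conditions at once.

\begin{theorem}\label{main2}
Let $\{\sigma_n\}$ be a nonincreasing positive sequence with
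$\sum_n\sigma_n=\infty$. There exists a compact dissipative operator $A$ such
that
\begin{enumerate}
\item[(a)] $A$ is a rank one perturbation of a compact normal operator, and its
eigenvalues are simple and purely imaginary\textup;
\item[(b)] $s_n(A)=O(1/n)$, and $s_n(\ima A)\le\sigma_n$ for all $n$\textup;
\item[(c)] $A$ and $A^*$ are complete, but $A$ does not admit spectral synthesis.
\end{enumerate}
There is also a complete compact dissipative operator which satisfies
\textup{(a)} and \textup{(b)} and has an incomplete adjoint.
\end{theorem}

Consequently, for a two-sided ideal $\mathfrak S$ of compact operators, the
condition $\ima A\in\mathfrak S$ guarantees synthesis for complete compact
dissipative operators if and only if $\mathfrak S\subset\mathfrak S_1$. The
Keldysh--Lidskii condition is also sharp for synthesis, in every angle, even if
$A$ and $A^*$ are known to be complete.

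\begin{corollary}\label{sector}
For every $\alpha\in(0,1]$ there is a compact operator $A$ with numerical range
in the angle $\{0\le\arg\zeta\le\pi\alpha\}$ and with $s_n(A)=O(n^{-\alpha})$,
such that $A$ and $A^*$ are complete, but $A$ does not admit spectral synthesis.
\end{corollary}

\subsection{The structure of the defect}
If $A$ is complete and dissipative, then its compression to a nonzero defect is a
dissipative Volterra operator with trivial kernel (Lemma~\ref{defect}). In
particular, a nonzero defect is infinite-dimensional, in contrast to the case of
exponential systems. The following dissipative version of Nikolski's theorem
shows that there are no other restrictions.

\begin{theorem}\label{main3}
Every compact dissipative operator $V$ with trivial kernel is the restriction of
a complete compact dissipative operator to an invariant subspace.

If, moreover, $V$ is a Volterra operator, then there exist a compact dissipative
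operator $A$, complete together with $A^*$, and an $A$-invariant subspace $M$
such that the compression of $A$ to the defect of $M$ is $V$.
\end{theorem}

We express orthogonality in the manner of \cite{bbb}. There, orthogonality to a system of
vectors is rewritten as an identity between entire functions and Cauchy sums
formed from the coordinates of the orthogonal vector. This identity is analysed
by comparing residues and the growth along the imaginary axis. Counterexamples
are then built backwards: the defect is chosen first, and the system is fitted to
it by perturbations along a very sparse sequence.

Here the corresponding identity is \eqref{key}. Since the defect cannot be a
single vector, we prescribe a whole Volterra operator in advance, and in
Theorem~\ref{main1} we attach to it finite blocks of eigenvalues.
Complete extensions of Volterra operators go back to \cite{hamb, nik}. The new
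difficulty is that dissipativity forces the coupling to be weak (see
\eqref{adm}), while the operator has to remain compact.

\section{Preliminaries}

We use some standard facts on a compact operator $A$ (see \cite[Chapter I]{gk}).
The subspace $\E(A)^\perp$ is $A^*$-invariant, and $A^*$ is quasinilpotent on it.
Conversely, a root vector for a nonzero eigenvalue can be written as $A^nx_n$
with $\|x_n\|^{1/n}$ bounded. Therefore,
\begin{equation}\label{orth}
h\perp\E(A)\quad\Longleftrightarrow\quad\|A^{*n}h\|^{1/n}\to0 .
\end{equation}
For such $h$ and every $x$, the function $((I-zA)^{-1}x,h)$ is entire. The
nonzero eigenvalues of a finite block triangular matrix of compact operators are
those of its diagonal blocks, and the multiplicities add up.

If $A$ is dissipative, then so are $-A^*$ and all compressions of $A$.
Furthermore, $\ker A=\ker A^*$, since $Ax=0$ or $A^*x=0$ implies
$((\ima A)x,x)=0$ and hence $(\ima A)x=0$. In particular, a complete dissipative
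operator has trivial kernel. Taking the imaginary part of $((z^{-1}-A)x,x)$ we
also get
\begin{equation}\label{res}
\|(I-zA)^{-1}\|\le\frac{|z|}{\ima z},\qquad\ima z>0 .
\end{equation}

\begin{lemma}\label{quot}
Let $M$ be an invariant subspace of a compact operator $A$. If $M\subset\E(A)$
and the compression $A_2$ of $A$ to $M^\perp$ is complete, then $A$ is complete.
\end{lemma}

\begin{proof}
If $h\perp\E(A)$, then $h\in M^\perp$ and $A_2^{*n}h=A^{*n}h$. By \eqref{orth},
$h\perp\E(A_2)$, and so $h=0$.
\end{proof}

Let $V$ be a compact dissipative operator in a space $H_0$. Let $D$ be a compact
operator in a space $K$ which is an orthogonal sum of invertible
finite-dimensional dissipative operators. Note that both $D$ and $D^*$ are
complete. Let $C:K\to H_0$ be compact. We call the pair $(D,C)$
{\it admissible} for $V$ if
\begin{equation}\label{adm}
|(Cu,f)|^2\le\ima(Vf,f)\cdot\ima(Du,u),\qquad f\in H_0,\ u\in K .
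\end{equation}
In this case the operator
\begin{equation}\label{T}
T=\begin{pmatrix}V&C\\0&D\end{pmatrix}
\end{equation}
in $H_0\oplus K$ is compact and dissipative, and $T|_{H_0}=V$. If $T$ is
complete, we call the admissible pair a {\it completion} of $V$.

\begin{lemma}\label{ident}
Let $(D,C)$ be admissible for $V$, and let $h=(g,v)\perp\E(T)$, $\|h\|\le1$. Then
for every $u\in K$ we have
\begin{equation}\label{key}
\big((I-zD)^{-1}u,v\big)+z\big((I-zV)^{-1}C(I-zD)^{-1}u,g\big)=S_u(z),
\end{equation}
where $S_u$ is entire and $|S_u(z)|\le\|u\|\,|z|/\ima z$ for $\ima z>0$. If
$De=\mu e$, where $\mu\notin\sigma(V)$, then
\begin{equation}\label{residue}
(e,v)=-\mu^{-1}\big((I-\mu^{-1}V)^{-1}Ce,g\big).
\end{equation}
If $g=0$ for every such $h$, then $(D,C)$ is a completion of $V$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{key} equals $((I-zT)^{-1}(0,u),h)$. So it is entire
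and can be estimated by \eqref{res}. For $u=e$, formula \eqref{residue} says that
its residue at $1/\mu$ vanishes. The last statement is Lemma~\ref{quot} with
$M=H_0$.
\end{proof}

When $D$ is diagonal, the first term in \eqref{key} is the Cauchy sum
$\sum_ju_j\overline{v_j}(1-z\mu_j)^{-1}$. Thus, \eqref{key} and \eqref{residue}
play the role of the interpolation identities in \cite[Section 2]{bbb}.

Two completions can be combined to make the adjoint complete too.

\begin{lemma}\label{two}
Let $V$ be a dissipative Volterra operator in $H_0\ne\{0\}$. Let $(D,C)$ be a
completion of $V$ and $(\tilde D,\tilde C)$ a completion of $-V^*$, with $D$ and
$\tilde D$ acting in $K$ and $\tilde K$. For a compact $Z:K\to\tilde K$ put
$$
A=\begin{pmatrix}-\tilde D^*&-\tilde C^*&Z\\0&V&C\\0&0&D\end{pmatrix}
\quad\text{in}\quad\tilde K\oplus H_0\oplus K .
$$
Then $A$ and $A^*$ are complete, and the invariant subspace $M=\tilde K\oplus H_0$
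has defect $H_0$. If $Z=0$, then $A$ is dissipative.
\end{lemma}

\begin{proof}
The restriction $A|_{\tilde K}=-\tilde D^*$ is complete, and the compression of
$A$ to $H_0\oplus K$ is the complete operator \eqref{T}. So $A$ is complete by
Lemma~\ref{quot}. Similarly, $-A^*|_K=-D^*$ is complete, and the compression of
$-A^*$ to $H_0\oplus\tilde K$ is the operator \eqref{T} for the triple
$-V^*,\tilde D,\tilde C$. So $A^*$ is complete. If $(w,f)\in M$ is a root vector
for an eigenvalue $\mu\ne0$, then $(V-\mu)^nf=0$ for some $n$, whence $f=0$. Thus
$\E(A|_M)=\tilde K$.

Finally, let $Z=0$ and $x=(w,f,u)$. Put $a^2=\ima(Vf,f)$, $b^2=\ima(Du,u)$,
$c^2=\ima(\tilde Dw,w)$, with $a,b,c\ge0$. By \eqref{adm},
$\ima(Ax,x)\ge a^2+b^2+c^2-ab-ac\ge0$.
\end{proof}

In Theorems \ref{main1} and \ref{main2} the prescribed defect will be the
integration operator
$$
(Jf)(x)=i\int_0^xf(t)\,dt,\qquad f\in L^2(0,1).
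$$
It is a Volterra operator with $s_n(J)=O(1/n)$ and
$\ima J=\frac12(\cdot,\one)\one$, where $\one$ is the constant function. The
reflection $x\mapsto1-x$ transforms $J$ into $-J^*$ and fixes $\one$. Since
$(I-zJ)^{-1}\one=e^{izx}$, the identity \eqref{key} will involve the
Paley--Wiener function
$$
\phi_g(z)=\big((I-zJ)^{-1}\one,g\big)=\int_0^1e^{izx}\overline{g(x)}\,dx .
$$
The next lemma is a variant of the theorem on bounded moments of Mikusi\'nski and
Ryll-Nardzewski \cite{mr}. We include a proof.

\begin{lemma}\label{uniq}
Let $y_j>0$, $y_{j+1}-y_j\ge1$ and $\sum_j1/y_j=\infty$. If $g\in L^2(0,1)$ and
$\phi_g(-iy_j)=O(y_j)$, then $g=0$.
\end{lemma}

\begin{proof}
Assume that $g\ne0$, and let $b>0$ be the right endpoint of its essential
support. Put
$$
\Psi(z)=e^{-bz}\phi_g(-iz)=\int_0^be^{-tz}\overline{g(b-t)}\,dt .
$$
Then $\Psi$ is in the Hardy space $H^2$ of the right half-plane, tends to zero at
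infinity in this half-plane, and $\Psi(y_j)=O(y_je^{-by_j})$. Choose $a>0$ so
small that
$$
\eta:=4a+4\int_0^a\log(1+1/t)\,dt<b .
$$
For large $N$, let $I_N=\{N,\dots,N'\}$ be the longest set of this form with
$\sum_{j\in I_N}1/y_j\le a$, and put
$$
B_N(z)=\prod_{j\in I_N}\frac{y_j-z}{y_j+z}.
$$
Then $|B_N|=1$ on $i\mathbb R$, and $B_N(z)\to e^{-2az}$ for every $z$. For
$\rea w<0$ the residue theorem gives
\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\Psi(z)\,dz}{B_N(z)(z-w)}
=-\sum_{j\in I_N}\frac{\Psi(y_j)}{B_N'(y_j)(y_j-w)} .
\end{equation}

For $j\in I_N$ we have
$$
\log\frac1{2y_j|B_N'(y_j)|}\le\sum_{k\in I_N,\,k\ne j}
\log\Big(1+\frac{2y_j}{|y_k-y_j|}\Big).
$$
The terms with $y_k>2y_j$ contribute at most $\sum_{k\in I_N}4y_j/y_k\le4ay_j$.
There are at most $2ay_j$ other terms. Since the points $y_k$ are $1$-separated,
these terms contribute at most
$$
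2\int_0^{2ay_j}\log\Big(1+\frac{2y_j}s\Big)ds=4y_j\int_0^a\log(1+1/t)\,dt .
$$
Hence $|B_N'(y_j)|^{-1}\le2y_je^{\eta y_j}$, and the right-hand side of
\eqref{cauchy} is $O\big(\sum_{j\ge N}y_je^{-(b-\eta)y_j}\big)$, which tends to
zero. By dominated convergence,
$$
\int_{-i\infty}^{i\infty}\frac{e^{2az}\Psi(z)}{z-w}\,dz=0,\qquad\rea w<0 .
$$
This means that $e^{2az}\Psi\in H^2$. By the Paley--Wiener theorem, $g$ vanishes
a.e. on $(b-2a,b)$, which contradicts the choice of $b$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

\subsection{The convergent case}
We recall the classical argument. Let (i) hold and let $A\in\mathcal D$. By
Schur's lemma there is an orthonormal basis $\{e_n\}$ with $(Ae_n,e_n)=\mu_n$. So
$\ima A\in\mathfrak S_1$ and \eqref{livsic} holds. Liv\v{s}ic's theorem applied
to $-A^*$ gives (ii).

Let $A_1$ be the restriction of $A$ to an invariant subspace and $A_2$ the
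compression of $A$ to its orthogonal complement. By Schur's lemma again,
$\sum_n\ima\mu_n(A_k)\le\tr\ima A_k$ for $k=1,2$. The sum of these two
inequalities is the equality \eqref{livsic}, so both are equalities. Hence $A_1$
is complete. This gives (iii) and (iv).

\subsection{The divergent case}
The construction rests on the following proposition. It provides
finite-dimensional blocks of small norm whose root vectors almost span a given
finite set in $L^2(0,1)$, however weak the coupling is.

\begin{proposition}\label{block}
Let $\ima\nu_j>0$, $\nu_j\to0$ and $\sum_j\ima\nu_j=\infty$. Fix $R\ge1$,
$\gamma\in(0,1/2]$, $\varepsilon>0$ and a finite set
$\mathcal F\subset L^2(0,1)$. For every sufficiently large $N$ there exist an
operator $D_N$ in a finite-dimensional space $K_N$, with eigenvalues
$\nu_N,\dots,\nu_{N'}$ for some $N'\ge N$, and a vector $c_N\in K_N$,
$\|c_N\|\le1$, with the following properties\textup:
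\begin{enumerate}
\item[(a)] $\|D_N\|\le2/R$, and $|(u,c_N)|^2\le2\ima(D_Nu,u)$ for
$u\in K_N$\textup;
\item[(b)] if $h=(g,v)$, $\|h\|\le1$, is orthogonal to the root vectors of
$$
T_N=\begin{pmatrix}J&\gamma(\cdot,c_N)\one\\0&D_N\end{pmatrix},
$$
then $|(g,f)|\le\varepsilon$ for all $f\in\mathcal F$.
\end{enumerate}
\end{proposition}

Before proving it, we finish the proof of the theorem.

\medskip\noindent
{\it Proof of Theorem \ref{main1} in the case $\sum\ima\mu_n=\infty$.}
Let $\{\nu_j\}$ be the subsequence of nonreal $\mu_n$, and let $\{f_k\}$ be dense
in $L^2(0,1)$. For $k=1,2,\dots$ apply Proposition~\ref{block} with
$$
R=k,\qquad\gamma=\gamma_k=2^{-k-1},\qquad\varepsilon=1/k,\qquad
\mathcal F=\{f_1,\dots,f_k\}.
$$
At each step take $N$ larger than all the indices used before. Denote the
resulting objects by $K^{(k)}$, $D^{(k)}$, $c^{(k)}$, $T^{(k)}$. Let $D^{(0)}$ be
a diagonal operator in a space $K^{(0)}$ whose eigenvalues are all the unused
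$\mu_n$. Put
$$
D=\bigoplus_{k\ge0}D^{(k)},\qquad
Cu=\sum_{k\ge1}\gamma_k\big(u^{(k)},c^{(k)}\big)\one,\qquad
u=\{u^{(k)}\}\in\bigoplus_{k\ge0}K^{(k)} .
$$
By (a), $D$ is compact and
$$
|(Cu,f)|^2\le\Big(\sum_k\gamma_k^2\Big)\cdot2\ima(Du,u)\cdot2\ima(Jf,f).
$$
Since $\sum_k\gamma_k^2<1/4$, the pair $(D,C)$ is admissible for $J$.

Let $T$ be the operator \eqref{T}, and let $h=(g,v)\perp\E(T)$, $\|h\|\le1$. The
subspace $L^2(0,1)\oplus K^{(k)}$ is $T$-invariant, and $T$ acts on it as
$T^{(k)}$. Applying (b) to $(g,v^{(k)})$ we get $|(g,f_j)|\le1/k$ for all
$k\ge j$. Hence $g=0$, and by Lemma~\ref{ident} the pair $(D,C)$ is a completion
of $J$.

Thus $T\in\mathcal D$, and $T|_{L^2(0,1)}=J$ is not complete. By \eqref{orth},
$L^2(0,1)\perp\E(T^*)$. So (ii) and (iii) fail.

To disprove (iv), split $\{\mu_n\}$ into two subsequences $\{\mu_n'\}$ and
$\{\mu_n''\}$, each with a divergent sum of imaginary parts. By what we have just
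proved, $J$ has a completion with eigenvalues $\mu_n'$, and $-J^*$ has a
completion with eigenvalues $-\overline{\mu_n''}$. Lemma~\ref{two} with $Z=0$
gives an operator $A\in\mathcal D$ with a complete adjoint and without spectral
synthesis.
\qed

\medskip\noindent
{\it Proof of Proposition \ref{block}.}
We discretize a damped integration operator, in the spirit of Liv\v{s}ic's
triangular model \cite{liv}.

\medskip\noindent
{\bf Construction of the blocks.}
In a second copy of $L^2(0,1)$ put
$$
(Wu)(x)=i\int_0^xe^{-R(x-t)}u(t)\,dt,\qquad c(x)=e^{-R(1-x)} .
$$
Then $\|W\|\le1/R$, and $W=e^{-Rx}Je^{Rx}$ is a Volterra operator. The function
$F=-iWu$ satisfies $F'+RF=u$, $F(0)=0$ and $F(1)=(u,c)$. Hence
\begin{equation}\label{energy}
\ima(Wu,u)=\rea(F,F'+RF)=\tfrac12|F(1)|^2+R\|F\|^2\ge\tfrac12|(u,c)|^2 .
\end{equation}

If $e$ is the normalized indicator of an interval of length $\ell$, then
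$(We,e)=i\omega(\ell)$, where
$$
\omega(\ell)=\frac1\ell\int_0^\ell\!\int_0^xe^{-R(x-t)}\,dt\,dx .
$$
The function $\omega$ is continuous, $\omega(\ell)\le\ell/2$, and
$\omega(\ell)\sim\ell/2$ as $\ell\to0$. So for all large $j$ we can choose
$\ell_j\in[2\ima\nu_j,3\ima\nu_j]$ with $\omega(\ell_j)=\ima\nu_j$. Then
$\ell_j\to0$ and $\sum_j\ell_j=\infty$.

Starting at $0$, place adjacent intervals of lengths
$\ell_N,\ell_{N+1},\dots,\ell_{N'}$ in $[0,1]$, and stop when the next one does
not fit. Let $e_N,\dots,e_{N'}$ be their normalized indicators, $K_N$ their span,
and $P_N$ the orthogonal projection onto $K_N$. Put
$$
D_N=P_NWP_N+\sum_{j=N}^{N'}(\rea\nu_j)(\cdot,e_j)e_j,\qquad c_N=P_Nc .
$$
The matrix of $D_N$ in the basis $\{e_j\}$ is triangular, with diagonal
$\nu_N,\dots,\nu_{N'}$.

The lengths of our intervals and of the uncovered part of $[0,1]$ tend to zero,
so $P_N\to I$ strongly. Since $W$ is compact and $\nu_j\to0$, the operators
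$D_N$, extended by zero to $K_N^\perp$, satisfy
\begin{equation}\label{conv}
\|D_N-W\|\to0,\qquad N\to\infty .
\end{equation}
Together with \eqref{energy}, this proves (a) for large $N$. In particular, the
pair $(D_N,\gamma(\cdot,c_N)\one)$ is admissible for $J$.

\medskip\noindent
{\bf A growth estimate independent of $N$.}
Suppose that (b) fails for infinitely many $N$. Along a subsequence we then have
vectors $h_N=(g_N,v_N)\perp\E(T_N)$, $\|h_N\|\le1$, such that $g_N\to g$ and
$v_N\to v$ weakly in $L^2(0,1)$, and $g\ne0$.

Put $u(x)=e^{-Rx}$ and $u_N=P_Nu$, so that $\|u_N\|\le1$. By Lemma~\ref{ident},
the function
\begin{equation}\label{SN}
S_N(z)=\big((I-zD_N)^{-1}u_N,v_N\big)
+\gamma z\,\phi_{g_N}(z)\big((I-zD_N)^{-1}u_N,c\big)
\end{equation}
is entire, and $|S_N(z)|\le|z|=|z-2i|$ on the line $\ima z=1$. As $D_N$ is
invertible in $K_N$, the rational function $z(I-zD_N)^{-1}u_N$ is bounded near
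infinity. Also, $|e^{-iz}\phi_{g_N}(z)|\le e$ for $\ima z\le1$. Therefore
$e^{-iz}S_N(z)/(z-2i)$ is bounded in the half-plane $\ima z\le1$. By the maximum
principle, its modulus does not exceed $e$ there. In particular,
\begin{equation}\label{growth}
|S_N(-iy)|\le(y+2)e^{y+1},\qquad y>0 .
\end{equation}

\medskip\noindent
{\bf Passage to the limit.}
Fix $z=-iy$, $y>0$. The operator $I-zW$ is invertible, so by \eqref{conv}
$$
(I-zD_N)^{-1}u_N\to(I-zW)^{-1}u=e^{(y-R)x}
$$
in norm. We have $|(e^{(y-R)x},v)|\le e^y$ and
$(e^{(y-R)x},c)=e^{-R}(e^y-1)/y$. Letting $N\to\infty$ in \eqref{SN} and using
\eqref{growth}, we obtain
$$
\gamma e^{-R}(e^y-1)\,|\phi_g(-iy)|\le e^y+(y+2)e^{y+1},\qquad y>0 .
$$
Thus $\phi_g(-iy)=O(y)$ as $y\to\infty$. By Lemma~\ref{uniq} with $y_j=j$, we get
$g=0$, a contradiction.
\qed

\section{An example among rank one perturbations of normal operators}

\subsection{Proof of Theorem \ref{main2}}
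We begin with an explicit completion of $J$.

\begin{proposition}\label{diag}
Let $y_1\ge1$, $y_{j+1}-y_j\ge1$ and $\sum_{j\ge1}1/y_j=\infty$. In $\ell^2$ put
$$
D=\operatorname{diag}\{i/y_j\},\qquad c=\{y_j^{-3/2}\},\qquad
Cu=\tfrac i2(u,c)\one .
$$
Then $(D,C)$ is a completion of $J$, as well as of $-J^*$.
\end{proposition}

\begin{proof}
Since $y_j\ge j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|(u,c)|^2\le\sum_j\frac1{y_j^2}\cdot\sum_j\frac{|u_j|^2}{y_j}\le2\ima(Du,u).
\end{equation}
Together with $|(f,\one)|^2=2\ima(Jf,f)$, this yields \eqref{adm}. If
$(g,v)\perp\E(T)$, then \eqref{residue} with $\mu=i/y_j$ reads
$$
\overline{v_j}=-\tfrac12\,y_j^{-1/2}\phi_g(-iy_j).
$$
So $\phi_g(-iy_j)=O(y_j^{1/2})$, and $g=0$ by Lemma~\ref{uniq}. It remains to
apply Lemma~\ref{ident}. The statement for $-J^*$ follows by reflection.
\end{proof}

For $y_j=j$ this is the example from the Introduction. To prove the theorem, put
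$y_n=n+1/\sigma_{n+2}$, $n\ge1$. Then $y_{n+1}-y_n\ge1$. By the condensation
test, $\sum_k2^k\sigma_{2^k+2}=\infty$. Hence
$\sum_k\min(1,2^k\sigma_{2^k+2})=\infty$, and the same test gives
$\sum_n1/y_n=\infty$. By monotonicity, the series over even and over odd $n$ both
diverge.

Let $D,c$ and $\tilde D,\tilde c$ be the objects of Proposition~\ref{diag} for
the sequences $\{y_{2j}\}$ and $\{y_{2j-1}\}$, respectively. In
$\ell^2\oplus L^2(0,1)\oplus\ell^2$ consider the compact normal operator
$L=\tilde D\oplus\rea J\oplus D$ and its rank one perturbation
$$
A=L+\tfrac i2(\cdot,b)a,\qquad a=(\tilde c,\one,0),\qquad b=(0,\one,c).
$$
Since $J=\rea J+\frac i2(\cdot,\one)\one$, we have
$$
A=\begin{pmatrix}
\tilde D&\frac i2(\cdot,\one)\tilde c&\frac i2(\cdot,c)\tilde c\\[2pt]
0&J&\frac i2(\cdot,c)\one\\[2pt]
0&0&D\end{pmatrix}.
$$
As $-\tilde D^*=\tilde D$, this is the operator of Lemma~\ref{two} with
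$\tilde C=\frac i2(\cdot,\tilde c)\one$. This proves (c). The eigenvalues of $A$
are the distinct numbers $i/y_n$, so (a) holds too.

Let us check that $A$ is dissipative. For $x=(w,f,u)$ we have
$(x,b)-(x,a)=(u,c)-(w,\tilde c)$. Using the inequality
$\rea(\xi\overline\zeta)\ge-\frac14|\xi-\zeta|^2$ and \eqref{cs}, we get
$$
\begin{aligned}
\ima(Ax,x)&=\ima(Lx,x)+\tfrac12\rea\big[(x,b)\overline{(x,a)}\big]\\
&\ge\ima(Lx,x)-\tfrac14\big(|(u,c)|^2+|(w,\tilde c)|^2\big)
\ge\tfrac12\ima(Lx,x)\ge0 .
\end{aligned}
$$

Next, $s_{n+1}(A)\le s_n(L)=O(1/n)$. The operator $\ima A-\ima L$ has rank at
most two, whence
$$
s_{n+2}(\ima A)\le s_n(\ima L)=1/y_n\le\sigma_{n+2}.
$$
Multiplying $A$ by a small positive constant, we obtain (b) for all $n$.

Finally, the compression $T$ of $A$ to $L^2(0,1)\oplus\ell^2$ satisfies (a) and
(b). It is complete by Proposition~\ref{diag}, and $L^2(0,1)\perp\E(T^*)$ by
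\eqref{orth}.
\qed

\subsection{Proof of Corollary \ref{sector}}
For $\alpha=1$ take the operator $A$ of Theorem~\ref{main2}. Let $0<\alpha<1$ and
$B=-iA$, so that $\rea B\ge0$. Consider the fractional power
$$
B^\alpha=\frac{\sin\pi\alpha}\pi\int_0^\infty t^{\alpha-1}B(B+t)^{-1}\,dt .
$$
It is compact, and by a theorem of Kato \cite{kato} its numerical range lies in
the angle $|\arg\zeta|\le\pi\alpha/2$. Every $B$-invariant subspace is invariant
under the operators $(B+t)^{-1}$, and hence under $B^\alpha$. The function
$\zeta^\alpha$ is injective in the closed right half-plane. So, by the spectral
mapping theorem for fractional powers \cite[Chapter 3]{haase}, $B$ and $B^\alpha$
have the same root subspaces for nonzero eigenvalues. The same is true for their
adjoints. Therefore $B^\alpha$ and its adjoint are complete, and $B^\alpha$ does
not admit spectral synthesis.

To estimate the singular numbers we use an inequality of Matsaev and Palant
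\cite{mp}: if $\rea B_1\ge0$, then
$\|B^\alpha-B_1^\alpha\|\le c_\alpha\|B-B_1\|^\alpha$. It follows by integrating
the bound
$$
\|B(B+t)^{-1}-B_1(B_1+t)^{-1}\|\le\min\big(2,\|B-B_1\|/t\big).
$$
Take $B_1=PBP$, where $P$ is the orthogonal projection onto the span of the first
$n$ left and the first $n$ right singular vectors of $B$. Then
$\|B-B_1\|\le2s_{n+1}(B)$, and $B_1^\alpha$ has rank at most $2n$. Hence
$s_{2n+1}(B^\alpha)=O(n^{-\alpha})$. The operator $e^{i\pi\alpha/2}B^\alpha$ has
all the required properties.
\qed

\section{Extensions of general dissipative operators}

\subsection{A necessary condition}

\begin{lemma}\label{defect}
Let $A$ be a complete compact dissipative operator, and let $\mathcal N\ne\{0\}$
be the defect of an invariant subspace $M$. Then the compression $V$ of $A$ to
$\mathcal N$ is a dissipative Volterra operator with trivial kernel. In
particular, $\dim\mathcal N=\infty$.
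\end{lemma}

\begin{proof}
The operator $B=A|_M$ is dissipative, so $\ker B^*=\ker B=\{0\}$. Hence
$V^*=B^*|_{\mathcal N}$ is quasinilpotent and injective, which is impossible in
finite dimension. Since $V$ is dissipative, $\ker V=\ker V^*=\{0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
It suffices to show that every compact dissipative operator $V$ with trivial
kernel has a completion. The second statement of the theorem then follows from
Lemma~\ref{two} with $Z=0$, applied to completions of $V$ and $-V^*$.

We now have no bound on the growth of the resolvent of $V$, so Lemma~\ref{uniq}
is not available. Instead, we spread the eigenvalues densely over a sequence of
half-circles.

Put $G=(\ima V)^{1/2}$. Let $\{\xi_m\}$ be dense in the unit ball of $H_0$, and
put
$$
\Phi_m(z)=(I-zV)^{-1}G\xi_m .
$$
Choose $r_n\in(n,n+1)$, $n\ge1$, so that $I-zV$ is invertible for $|z|=r_n$. For
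fixed $n$, the functions
$$
\theta\mapsto\sin\theta\,|(\Phi_m(r_ne^{-i\theta}),g)|^2,\qquad
m\le n,\quad\|g\|\le1,
$$
are equicontinuous on $[0,\pi]$. So their Riemann sums converge uniformly. Hence
there is $p_n\in\mathbb N$ such that, with $\theta_{n,l}=\pi(l-\frac12)/p_n$ and
$z_{n,l}=r_ne^{-i\theta_{n,l}}$,
\begin{equation}\label{riem}
\frac1\pi\int_0^\pi\sin\theta\,|(\Phi_m(r_ne^{-i\theta}),g)|^2\,d\theta
\le1+\frac1{p_n}\sum_{l=1}^{p_n}\sin\theta_{n,l}\,|(\Phi_m(z_{n,l}),g)|^2
\end{equation}
for all $m\le n$ and $\|g\|\le1$.

Let $K$ be a Hilbert space with an orthonormal basis $\{e_j\}$ indexed by the
triples $j=(n,l,m)$, $1\le l\le p_n$, $1\le m\le n$. Put
$$
\mu_j=\frac1{z_{n,l}},\qquad\beta_j=(2n^3p_n)^{-1/2},\qquad De_j=\mu_je_j,\qquad
Ce_j=\beta_j(\ima\mu_j)^{1/2}G\xi_m .
$$
Then $D$ is compact and dissipative, and $\sum_j\beta_j^2=\pi^2/12<1$. So $C$ is
a Hilbert--Schmidt operator, and \eqref{adm} follows from the Cauchy--Schwarz
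inequality.

Let $h=(g,v)\perp\E(T)$, $\|h\|\le1$. By Lemma~\ref{ident} we only need to show
that $g=0$. Since $g\perp\E(V)$, for every $m$ the function
$$
\psi(z)=(\Phi_m(z),g)=\sum_{k\ge0}a_kz^k,\qquad a_k=(V^kG\xi_m,g),
$$
is entire. By \eqref{residue},
$$
|v_j|^2=\frac{r_n}{2n^3p_n}\,\sin\theta_{n,l}\,|\psi(z_{n,l})|^2,\qquad
j=(n,l,m).
$$
As $\|v\|\le1$, the right-hand side of \eqref{riem} is at most $1+2n^2$ for
$n\ge m$. On the upper half-circle, \eqref{res} gives
$\sin\theta\,|\psi(r_ne^{i\theta})|\le\|G\|$. Since
$|1-e^{2i\theta}|=2|\sin\theta|$, we conclude that
$$
\int_0^{2\pi}\big|(1-e^{2i\theta})\psi(r_ne^{i\theta})\big|^2\,d\theta=O(n^2),
\qquad n\to\infty .
$$
Taking the $k$th Fourier coefficient, $k\ge2$, we get
$a_kr_n^k-a_{k-2}r_n^{k-2}=O(n)$. Therefore $a_k=0$ for all $k\ge2$.

This holds for every $m$, so $GV^{*k}g=0$ for $k\ge2$. Thus $V^*=V$ on the
$V^*$-invariant subspace $\mathcal L$ spanned by the vectors $V^{*k}g$, $k\ge2$.
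The operator $V^*|_{\mathcal L}$ is therefore selfadjoint. It is also
quasinilpotent, because $\mathcal L\subset\E(V)^\perp$. Hence it is zero, and
$V^{*3}g=0$. Since $\ker V^*=\ker V=\{0\}$, we obtain $g=0$.
\qed

\end{document}
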